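\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[breaklinks,hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\ep{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\DVal}{DivVal}

\begin{document}

\title{Derivations and multiplier ideals on singular varieties}
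\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the valuative description of asymptotic multiplier ideals on normal complex varieties, due to Boucksom, de Fernex, Favre and Urbinati. Resolution of singularities is the only deep result involved: we use no vanishing theorem, no subadditivity of multiplier ideals and no structure theory of valuation spaces. The new step is to deform a valuation along a vector field. This moves the valuation as little as we wish, does not increase its log discrepancy on a smooth chart, and raises the transcendence degree of its residue field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Whether a function lies in the multiplier ideal of an ideal sheaf is decided by finitely many divisors on a log resolution. A graded sequence of ideals $\fa_\bullet=(\fa_m)$ usually has no common log resolution, and it is much less clear that its multiplier ideal $\cJ(X,\fa_\bullet^c)$ is determined by the numbers
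$$
\nu(\fa_\bullet)=\lim_{m\to\infty}m^{-1}\nu(\fa_m).
$$
On smooth varieties, results of this kind were obtained by Favre and Jonsson for surfaces \cite{FJ05}, and by Boucksom, Favre and Jonsson \cite{BFJ08} and Jonsson and Musta\c t\u a \cite{JM12} in all dimensions.

On a normal variety $X$, multiplier ideals and log discrepancies of divisors were defined by de Fernex and Hacon \cite{dFH09}, with no assumption on $K_X$. Boucksom, de Fernex, Favre and Urbinati extended the log discrepancy $A_X$ to real valuations and proved the following two statements, which together form \cite[Theorem 4.1]{BdFFU}. In both, $\fa_\bullet$ is a graded sequence of non-zero ideals on a normal complex variety $X$, and $c>0$.

\begin{thm}\label{t:1}
Let $N\subsetneq X$ be a closed subscheme, with ideal $\cI_N$, whose support contains $\Sing(X)$ and the zeros of $\fa_1$. For all small enough $\ep>0$,
$$
\cJ(X,\fa_\bullet^c)=\left\{f\in\cO_X\mid\nu(f)\ge c\nu(\fa_\bullet)-A_X(\nu)+\ep\nu(\cI_N)\text{ for all divisorial }\nu\right\}.
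$$
\end{thm}

\begin{thm}\label{t:2}
With $\nu$ ranging over the non-trivial real valuations centered on $X$,
$$
\cJ(X,\fa_\bullet^c)=\left\{f\in\cO_X\mid\nu(f)>c\nu(\fa_\bullet)-A_X(\nu)\text{ for all }\nu\right\}.
$$
\end{thm}

The purpose of this paper is to give a simpler proof of both. If $f$ is not in the multiplier ideal, compactness produces a real valuation $\nu$ at which the inequalities fail. The difficulty is to find a \emph{divisorial} valuation at which the inequality of Theorem \ref{t:1} fails. Density of divisorial valuations does not suffice, because $\nu(\fa_\bullet)$ is only upper semicontinuous in $\nu$.

The proofs known to us in arbitrary dimension overcome this with the subadditivity theorem of Demailly, Ein and Lazarsfeld \cite{DEL00}, and so depend on Kawamata--Viehweg vanishing or on $L^2$ extension. The shortest version, for log canonical thresholds on smooth varieties, is in \cite[Section 2]{JM12} and \cite[Section 4]{Mus12}. In \cite{BdFFU}, subadditivity is combined with the Izumi--Skoda inequality and the description of valuation spaces as limits of dual complexes. Valuations computing thresholds have since been shown to be quasi-monomial (see \cite{Xu20} and the recent preprint \cite{BGM+26}), but by means of boundedness of complements or of $L^2$ methods.

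\medskip

We replace these tools with the Leibniz rule. For a suitable derivation $\partial$, the formula
$$
\nu_s(g)=\min_{j\ge0}\left(\nu(\partial^jg)+js\right)
$$
defines valuations with $(s/\sigma)\nu\le\nu_s\le\nu$ on regular functions, for $s$ below a critical value $\sigma$. As this estimate is uniform in $g$, it passes to every graded sequence. For a dense set of $s$, the residue field of $\nu_s$ has larger transcendence degree than that of $\nu$, and after at most $\dim X-1$ steps we reach a divisorial valuation.

The formula for $\nu_s$ is the one behind Berkovich's contractions of non-Archimedean discs and tori \cite[Chapter 6]{Ber90}. What appears to be new is its use, with induction on the transcendence degree, in place of subadditivity. We control the log discrepancy by writing it as a supremum over logarithmic volume forms. This is Temkin's K\"ahler seminorm \cite{Tem16}, whose relation to the log discrepancy is known (see \cite{MMS,BJ26}); we include the short proof. That the deformation does not increase the log discrepancy is analogous to a known fact about averaging over a torus, see for instance \cite[Section 2]{Kim26}. Our compactness step is a pared-down form of the arguments in \cite{JM12,BdFFU}.

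Apart from definitions and basic algebra, we use only the theorems of Hironaka and Tychonoff. The finer properties of $A_X$ in \cite[Theorem 3.1]{BdFFU} are not needed and are not reproved, and we do not revisit the part of that paper on numerically Cartier divisors.

\section{Valuations and derivations}

All varieties are defined over $\C$. We fix a normal variety $X$ of dimension $n\ge1$, with function field $K$.

\subsection{Real valuations and coordinates}
Let $\Val_X$ be the set of non-trivial valuations $\nu:K^*\to\R$ that are trivial on $\C$ and have a center $c_X(\nu)$ on $X$.\footnote{The trivial valuation and the zero ideal are also excluded, implicitly, in \cite{BdFFU}.} We set $\nu(0)=+\infty$, and write $\trdeg\nu\le n$ for the transcendence degree over $\C$ of the residue field $k(\nu)$. The subset $\DVal_X$ of \emph{divisorial} valuations consists of the positive multiples of the $\ord_E$, for $E$ a prime divisor over $X$.

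For $x\in X$, let $\Val_X(x)$ and $\DVal_X(x)$ be the subsets defined by $\nu\ge0$ on $\cO_{X,x}$, or equivalently by $x\in\overline{\{c_X(\nu)\}}$. For such $\nu$, the value $\nu(\fa)$ of a coherent fractional ideal is the minimum of $\nu$ on any finite set of generators of $\fa_x$. If $0$ denotes the trivial valuation, then $\Val_X(x)\cup\{0\}$ is closed in $\R^{K^*}$ for the product topology, and $\nu\mapsto\nu(\fa)$ is continuous on it.

A \emph{resolution} is a proper birational morphism from a smooth variety. We use Hironaka's theorem \cite{Hir64} in the following form. Given finitely many non-zero ideals, rational functions and rational $n$-forms, there is a resolution on which the ideals become invertible, the functions become morphisms to $\mathbb P^1$, and all the resulting divisors and the exceptional locus are supported on one simple normal crossing (snc) divisor.

Let $Y$ be a smooth variety with function field $K$, and let $B$ be a local ring of $Y$ or the ring of an affine open subset. We call $y\in B^n$ a system of \emph{coordinates} if $dy_1,\dots,dy_n$ is a basis of $\Omega_{B/\C}$. The dual derivations $\partial_1,\dots,\partial_n$ then preserve $B$ and commute. If $B=\cO_{Y,\xi}$ has dimension $d$, one obtains coordinates by taking any regular system of parameters $y_1,\dots,y_d$, followed by any lift $y_{d+1},\dots,y_n$ of a transcendence basis of $k(\xi)/\C$. We say that these are \emph{adapted to $\xi$}. When $\xi$ is the center of some $\nu\in\Val_X$, we have $d\ge1$ and $\nu(y_i)>0$ for $i\le d$.

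\subsection{Deformation along a derivation}\label{s:deform}
Let $\nu\in\Val_X$, let $B$ be the local ring of its center on a resolution of $X$, and let $\partial:B\to B$ be a $\C$-derivation. Assume that
\begin{equation}\label{e:sigma}
\sigma:=\sup_{g\in B\setminus\{0\}}\left(\nu(g)-\nu(\partial g)\right)\quad\text{satisfies}\quad 0<\sigma<+\infty.
\end{equation}
For $0<s<\sigma$ and $g\in B$, put
\begin{equation}\label{e:nus}
\nu_s(g):=\min_{j\ge0}\left(\nu(\partial^jg)+js\right).
\end{equation}
If $g\ne0$, the minimum is finite and is attained for finitely many $j$, because $\nu\ge0$ on $B$.

\begin{eg}
Let $\nu$ be monomial on $\C[y_1,y_2]$ with weights $(\sqrt2,1)$, and let $\partial=\partial_1$. Then $\sigma=\sqrt2$, and $\nu_s$ is monomial with weights $(s,1)$. It is divisorial when $s$ is rational.
\end{eg}

\begin{prop}\label{p:deform}
The function $\nu_s$ extends to an element of $\Val_X$, with the following properties:
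\begin{itemize}
\item[(i)] $(s/\sigma)\nu\le\nu_s\le\nu$ on $B$;
\item[(ii)] if $\partial$ kills elements $u_1,\dots,u_r\in B$ lifting a transcendence basis of $k(\nu)/\C$, as well as a non-zero $t\in B$ with $s\in\Q\,\nu(t)$, then $\trdeg\nu_s>\trdeg\nu$.
\end{itemize}
\end{prop}

\begin{proof}
Clearly $\nu_s$ is ultrametric and agrees with $\nu$ on the kernel of $\partial$ in $B$. The Leibniz rule gives $\nu_s(gg')\ge\nu_s(g)+\nu_s(g')$. For $g,g'\ne0$, let $i$ and $j$ be the smallest indices attaining the respective minima in \eqref{e:nus}. In the expansion of $\partial^{i+j}(gg')$, the term $\binom{i+j}{i}\partial^ig\,\partial^jg'$ has strictly smaller $\nu$-value than all others, so equality holds. Thus $\nu_s$ extends to a valuation of $K$.

Taking $j=0$ gives $\nu_s\le\nu$ on $B$. On the other hand, $\nu(\partial^jg)\ge0$ and \eqref{e:sigma} give
$$
\nu(\partial^jg)+js\ge\frac s\sigma\left(\nu(\partial^jg)+j\sigma\right)\ge\frac s\sigma\,\nu(g).
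$$
This proves (i), and shows that $\nu_s\in\Val_X$.

For (ii), we construct a derivation of $k(\nu_s)$. As $s<\sigma$, there is a non-zero $g\in B$ for which the largest index $j$ attaining the minimum in \eqref{e:nus} is positive. Replacing $g$ by $\partial^{j-1}g$, we may assume that this index is $1$, so that
$$
\nu_s(g)=\nu_s(\partial g)+s<\nu_s(\partial^2g)+2s.
$$
Set $z:=g/\partial g$. Since $\partial z=1-g\,\partial^2g/(\partial g)^2$, we have
$$
\nu_s(z)=s\quad\text{and}\quad\nu_s(\partial z)=0.
$$
Let $\delta:=z\partial$. By \eqref{e:nus}, we have $\nu_s(\delta b/b)\ge0$ for all non-zero $b\in B$, and hence for all $b\in K^*$, as $b\mapsto\delta b/b$ turns quotients into differences. So $\delta$ preserves the valuation ring of $\nu_s$ and its maximal ideal, and induces a derivation $\bar\delta$ of $k(\nu_s)$.

Write $qs=p\nu(t)$ with $p,q$ positive integers, and set $u:=z^q/t^p$. Then $\nu_s(u)=0$, and $\delta u=qu\,\partial z$ also has value $0$. The residue $\bar u$ therefore satisfies $\bar\delta\bar u\ne0$. Since $\nu_s=\nu$ on $\C[u_1,\dots,u_r]$, the residues $\bar u_i\in k(\nu_s)$ are algebraically independent, and $\bar\delta$ vanishes on $\C(\bar u_1,\dots,\bar u_r)$. In characteristic zero, $\bar\delta$ then kills every element algebraic over this field. Hence $\bar u$ is transcendental over it, and $\trdeg\nu_s\ge r+1$.
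\end{proof}

\section{Log discrepancies}

\subsection{The log discrepancy via volume forms}
Choose a non-zero rational $n$-form $\omega$, and write $K_Y$ for its divisor on any normal birational model $Y$. Fix a resolution $X'\to X$. The log discrepancy of $\nu\in\Val_X$ on $X'$ is defined in \cite[Section 5]{JM12} by
$$
A_{X'}(\nu)=\sup_{(Y,D)}\sum_i\nu(D_i)\left(1+\ord_{D_i}K_{Y/X'}\right)=\sup_{(Y,D)}\nu\left(K_{Y/X'}+D\right).
$$
Here $Y\to X'$ is a resolution, $D=\sum_iD_i$ is a reduced snc divisor containing its exceptional locus, and $\nu$ is evaluated on a divisor through a local equation at the center. The functions constructed in \cite[Section 3]{BdFFU} are
$$
A_X^{(m)}(\nu)=A_{X'}(\nu)+\nu(K_{X'})-m^{-1}\nu\left(\cO_X(-mK_X)\right),\qquad A_X=\sup_mA_X^{(m)}=\lim_mA_X^{(m)}.
$$

We shall work with an expression that involves no model. For $g\in(K^*)^n$, write $dg:=dg_1\wedge\dots\wedge dg_n$ and $\dlog g:=dg/(g_1\cdots g_n)$. Set
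$$
A_\omega(\nu):=\sup\left\{\nu\left(\omega/\dlog g\right)\mid g\in(K^*)^n,\ dg\ne0\right\}\in\R\cup\{+\infty\}.
$$
This function is homogeneous and lower semicontinuous in $\nu$, and $A_{h\omega}(\nu)=A_\omega(\nu)+\nu(h)$ for $h\in K^*$.

\begin{lem}\label{l:forms}
For every $\nu\in\Val_X$ we have
$$
A_X^{(m)}(\nu)=A_\omega(\nu)-m^{-1}\nu\left(\cO_X(-mK_X)\right).
$$
If $E$ is a prime divisor on a resolution $Y$, then $A_\omega(\ord_E)=1+\ord_EK_Y$.
\end{lem}

\begin{proof}
The first claim is that $A_\omega(\nu)=\sup_{(Y,D)}\nu(K_Y+D)$. Given $(Y,D)$, take coordinates $y$ adapted to $\xi=c_Y(\nu)$ such that $y_1\cdots y_k$ is an equation of $D$ at $\xi$, and write $\omega=h\,dy$. Then
$$
\nu(K_Y+D)=\nu(hy_1\cdots y_k)\le\nu(hy_1\cdots y_n)=\nu(\omega/\dlog y)\le A_\omega(\nu).
$$
Conversely, given $g$, choose $(Y,D)$ such that $D$ supports the divisors of all $g_i$. Each $g_i$ is then a unit at $\xi$ times a Laurent monomial in $y_1,\dots,y_k$. Hence $\dlog g\in\cO_{Y,\xi}\cdot dy/(y_1\cdots y_k)$, and $\nu(\omega/\dlog g)\le\nu(K_Y+D)$.

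For $\nu=\ord_E$, both computations apply with $D=E$ and $\xi$ its generic point, for every $g$. This gives the second claim.
\end{proof}

In particular, $A_X^{(m)}(\nu)$ and $A_X(\nu)$ are independent of $\omega$ and $X'$, and depend only on a neighborhood of $c_X(\nu)$ in $X$.

\subsection{The Jacobian inequality}
Let $y$ be coordinates on $B$, and put $\Jac(g):=dg/dy=\det(\partial_jg_i)$. For $a\in\R$ and $\nu\in\Val_X$, we have
\begin{equation}\label{e:jac}
A_{dy}(\nu)\le a\iff\nu(\Jac(g))+a\ge\sum_i\nu(g_i)\ \text{ for all }g\in B^n.
\end{equation}
Indeed, the left-hand side says that $\nu(\dlog g/dy)\ge-a$ for all $g\in(K^*)^n$. Writing each $g_i$ as a fraction expresses $\dlog g$ as a signed sum of forms $\dlog g'$ with $g'\in(B\setminus\{0\})^n$, so it suffices to test these.

\begin{prop}\label{p:jac}
Assume that $\nu\in\Val_X$ is non-negative on $B$ and that $a:=A_{dy}(\nu)$ is finite.
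\begin{itemize}
\item[(i)] We have $\nu(g)\le\nu(\partial_ig)+a$ for all $g\in B$ and all $i$.
\item[(ii)] If $B$ is the ring of an affine open set and $0\ne g\in B$, then $\nu(g)\le k_ga$ for some $k_g\in\N$ independent of $\nu$. In particular, $a>0$.
\item[(iii)] In the setting of Section \ref{s:deform} with $\partial=\partial_1$, we have $A_{dy}(\nu_s)\le a$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), apply \eqref{e:jac} to the tuple obtained from $y$ by replacing $y_i$ with $g$. The case $g=y_i$ shows that $a\ge0$.

Assertion (ii) is a weak form of Izumi's inequality. The Taylor series of $g$ at each closed point is non-zero, so the partial derivatives $\partial^\alpha g$, $\alpha\in\N^n$, generate the unit ideal. Those with $|\alpha|\le k_g$ already do so, for some $k_g$. One of these has $\nu$-value $0$, and (i) gives $\nu(g)\le k_ga$. As $\nu$ is non-trivial, $a>0$.

For (iii), let $g\in B^n$. Since $\partial$ commutes with the $\partial_i$, the Leibniz rule writes $\partial^j\Jac(g)$ as a sum of terms $\Jac(\partial^{j_1}g_1,\dots,\partial^{j_n}g_n)$ with $j_1+\dots+j_n=j$. By \eqref{e:jac},
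$$
\nu\left(\partial^j\Jac(g)\right)+js+a\ge\min_{j_1+\dots+j_n=j}\sum_i\left(\nu(\partial^{j_i}g_i)+j_is\right)\ge\sum_i\nu_s(g_i).
$$
We conclude by minimizing over $j$ and applying \eqref{e:jac} to $\nu_s$.
\end{proof}

\section{Valuative description of multiplier ideals}

\subsection{Asymptotic multiplier ideals}
Let $\fa_\bullet=(\fa_m)_{m\ge1}$ be a graded sequence of non-zero coherent ideals, so that $\fa_l\fa_m\subset\fa_{l+m}$, and let $c>0$. We take the definition of the multiplier ideal from \cite{dFH09} and \cite[Section 3]{BdFF}, as does \cite{BdFFU}. For each $m$ there is a coherent ideal $\cJ_m=\cJ_m(X,\fa_m^{c/m})$ with stalks
$$
\cJ_{m,x}=\left\{f\in\cO_{X,x}\mid\nu(f)>cm^{-1}\nu(\fa_m)-A_X^{(m)}(\nu)\text{ for all }\nu\in\DVal_X(x)\right\}.
$$
We have $\cJ_m\subset\cJ_{lm}$ for all $l,m$. By noetherianity the family has a largest member, which is $\cJ(X,\fa_\bullet^c)$.

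\subsection{The two descriptions}
Here is the precise form of Theorems \ref{t:1} and \ref{t:2}.

\begin{thm}\label{t:main}
Let $N\subsetneq X$ be a closed subscheme whose support contains $\Sing(X)$ and the zeros of $\fa_1$. There exists $\ep_0>0$ such that, for all $x\in X$ and all $0<\ep\le\ep_0$, the stalk $\cJ(X,\fa_\bullet^c)_x$ is equal to each of the following sets:
\begin{itemize}
\item[(a)] $\left\{f\in\cO_{X,x}\mid\nu(f)>c\nu(\fa_\bullet)-A_X(\nu)\text{ for all }\nu\in\Val_X(x)\right\}$;
\item[(b)] $\left\{f\in\cO_{X,x}\mid\nu(f)\ge c\nu(\fa_\bullet)-A_X(\nu)+\ep\nu(\cI_N)\text{ for all }\nu\in\DVal_X(x)\right\}$.
\end{itemize}
\end{thm}

Such an $N$ always exists. Letting $x$ run over an open set $U$, we see that sections over $U$ are described by the same inequalities, for valuations centered in $U$.

The proof rests on two lemmas, in which $x\in X$ is a point and $\eta$ is a non-zero rational $n$-form. The first one takes the place of subadditivity.

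\begin{lem}\label{l:div}
Let $\psi:\Val_X(x)\to\R$ be a function such that $\psi(\nu')\ge\lambda\psi(\nu)$ whenever $\lambda>0$ and $\nu'\ge\lambda\nu$ on $\cO_{X,x}$. If $A_\eta\ge\psi$ on $\DVal_X(x)$, then $A_\eta\ge\psi$ on $\Val_X(x)$.
\end{lem}

\begin{proof}
Suppose not. Among the $\nu\in\Val_X(x)$ with $A_\eta(\nu)<\psi(\nu)$, choose one for which $r:=\trdeg\nu$ is maximal. Lift a transcendence basis of $k(\nu)$ to $u_1,\dots,u_r\in K$, and take a resolution $Y\to X$ on which the $u_i$ are morphisms to $\mathbb P^1$. Put $\xi:=c_Y(\nu)$ and $B:=\cO_{Y,\xi}\supset\cO_{X,x}$.

Either $u_i$ or $u_i^{-1}$ lies in $B$, and $\nu(u_i)=0$, so $u_i$ is a unit of $B$. The $u_i$ thus lift a transcendence basis of $k(\xi)\subset k(\nu)$, and there are adapted coordinates
$$
y=(y_1,\dots,y_d,u_1,\dots,u_r).
$$
If $d=1$, then $B$ is a discrete valuation ring and $\nu$ is divisorial, contrary to the hypothesis. Hence $d\ge2$.

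Write $\eta=h\,dy$, so that $a:=A_{dy}(\nu)=A_\eta(\nu)-\nu(h)$ is finite. The derivation $\partial:=\partial_1$ satisfies \eqref{e:sigma}: we have $\sigma\ge\nu(y_1)>0$ since $\partial y_1=1$, and $\sigma\le a$ by Proposition \ref{p:jac}(i). For $0<s<\sigma$, Propositions \ref{p:deform}(i) and \ref{p:jac}(iii) show that $\nu_s\in\Val_X(x)$ and
$$
A_\eta(\nu_s)-\psi(\nu_s)\le a+\nu_s(h)-\frac s\sigma\,\psi(\nu).
$$
Since $h$ is a quotient of elements of $B$, Proposition \ref{p:deform}(i) also gives $\nu_s(h)\to\nu(h)$ as $s\to\sigma$. The right-hand side therefore tends to $A_\eta(\nu)-\psi(\nu)<0$, and we can pick $s\in\Q\,\nu(y_2)$ with $A_\eta(\nu_s)<\psi(\nu_s)$. Proposition \ref{p:deform}(ii), with $t=y_2$, gives $\trdeg\nu_s>r$. This contradicts the choice of $\nu$.
\end{proof}

\begin{lem}\label{l:limit}
Let $\psi_1\ge\psi_2\ge\cdots$ be continuous homogeneous real functions on $\Val_X(x)\cup\{0\}$. If $A_\eta>\inf_m\psi_m$ on $\Val_X(x)$, then $A_\eta>\psi_m$ on $\Val_X(x)$ for some $m$.
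\end{lem}

\begin{proof}
Otherwise there are $\nu_m\in\Val_X(x)$ with $A_\eta(\nu_m)\le\psi_m(\nu_m)$ for all $m$. Cover a resolution of $X$ by finitely many affine open sets with coordinates. After passing to a subsequence, all $\nu_m$ are centered in one of them, say $\Spec B$ with coordinates $y$. Write $\eta=h\,dy$. The numbers $A_{dy}(\nu_m)$ are finite, so by Proposition \ref{p:jac}(ii) we may rescale to have $A_{dy}(\nu_m)=1$, and then $0\le\nu_m(g)\le k_g$ for all non-zero $g\in B$.

Thus $(\nu_m(g))_m$ is bounded for every $g\in K^*$. By Tychonoff's theorem, $(\nu_m)$ has a cluster point $\nu\in\Val_X(x)\cup\{0\}$. For $m\ge l$ we have $1+\nu_m(h)=A_\eta(\nu_m)\le\psi_l(\nu_m)$, and therefore
$$
1+\nu(h)\le\psi_l(\nu)\quad\text{for all }l.
$$
As $\psi_l(0)=0$, this forces $\nu\ne0$. Lower semicontinuity gives $A_{dy}(\nu)\le1$, so $A_\eta(\nu)\le\inf_l\psi_l(\nu)$, a contradiction.
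\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Using a finite open cover, we may assume that $X$ is affine. We can then choose $\omega$ with $K_X\ge0$, so that the $\fb_m:=\cO_X(-mK_X)$ form a graded sequence of ideals of $\cO_X$. Put
$$
\phi_m(\nu):=m^{-1}\left(c\nu(\fa_m)+\nu(\fb_m)\right),\qquad\phi(\nu):=c\nu(\fa_\bullet)+\nu(\fb_\bullet).
$$
Then $\phi_m\ge\phi$, and $\phi_{m!}$ decreases to $\phi$.

We first choose $\ep_0$. Fix $l$ with $\cJ(X,\fa_\bullet^c)=\cJ_l$. Take a resolution $Y\to X$ on which $\fa_l$, $\fb_l$ and $\cI_N$ become invertible, with their divisors and $K_Y$ supported on an snc divisor $D$. Choose $\ep_0>0$ such that
\begin{equation}\label{e:eps}
\phi_l(\ord_E)+\ep_0\ord_E(\cI_N)<\lfloor\phi_l(\ord_E)\rfloor+1
\end{equation}
for all prime divisors $E\subset Y$. This is possible because only the components of $D$ impose a condition.

Now let $0<\ep\le\ep_0$, $x\in X$ and $0\ne f\in\cO_{X,x}$, and set $\eta:=f\omega$. By Lemma \ref{l:forms},
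\begin{equation}\label{e:member}
f\in\cJ_{m,x}\iff A_\eta>\phi_m\text{ on }\DVal_X(x).
\end{equation}
We show that the following are equivalent:
\begin{itemize}
\item[(i)] $f\in\cJ(X,\fa_\bullet^c)_x$;
\item[(ii)] $A_\eta(\nu)\ge\phi(\nu)+\ep\nu(\cI_N)$ on $\DVal_X(x)$;
\item[(iii)] $A_\eta(\nu)\ge\phi(\nu)+\ep\nu(\cI_N)$ on $\Val_X(x)$;
\item[(iv)] $A_\eta(\nu)>\phi(\nu)$ on $\Val_X(x)$.
\end{itemize}
This suffices, since by Lemma \ref{l:forms} conditions (iv) and (ii) define the sets (a) and (b).

\smallskip
(i)$\Rightarrow$(ii). Let $\nu\in\DVal_X(x)$. Take coordinates $y$ adapted to $\xi=c_Y(\nu)$ with $D\subset\{y_1\cdots y_d=0\}$ near $\xi$, where $d=\dim\cO_{Y,\xi}$. For $i\le d$, let $E_i$ be the prime divisor defined by $y_i$ at $\xi$. Then $\ord_{E_i}\in\DVal_X(x)$, because $\cO_{X,x}\subset\cO_{Y,\xi}$. The number $e_i:=A_\eta(\ord_{E_i})$ is an integer by Lemma \ref{l:forms}, so \eqref{e:member} and \eqref{e:eps} give
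$$
e_i>\phi_l(\ord_{E_i})+\ep\ord_{E_i}(\cI_N).
$$
In the factorial ring $\cO_{Y,\xi}$, each of $\fa_l$, $\fb_l$, $\cI_N$ generates a principal monomial ideal in $y_1,\dots,y_d$. As $f$ is regular at $\xi$ and $K_Y$ is supported on $D$, we also have $\eta/\dlog y\in y_1^{e_1}\cdots y_d^{e_d}\,\cO_{Y,\xi}$. Hence
$$
A_\eta(\nu)\ge\sum_{i\le d}e_i\nu(y_i)\ge\phi_l(\nu)+\ep\nu(\cI_N)\ge\phi(\nu)+\ep\nu(\cI_N).
$$

(ii)$\Rightarrow$(iii). If $\nu'\ge\lambda\nu$ on $\cO_{X,x}$, then $\nu'(\fa)\ge\lambda\nu(\fa)$ for every ideal $\fa\subset\cO_X$. Lemma \ref{l:div} thus applies to $\psi(\nu)=\phi(\nu)+\ep\nu(\cI_N)$.

\smallskip
(iii)$\Rightarrow$(iv). This is clear where $\nu(\cI_N)>0$. Otherwise $\xi=c_X(\nu)$ lies outside $N$, so $X$ is smooth at $\xi$ and $\nu(\fa_\bullet)=0$. Write $\omega=h\,dy$ in coordinates adapted to $\xi$. Then $h^m$ generates $\fb_m$ at $\xi$, and
$$
A_\eta(\nu)\ge\nu(fhy_1\cdots y_n)>\nu(h)=\phi(\nu).
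$$

(iv)$\Rightarrow$(i). Lemma \ref{l:limit}, applied to $\psi_m=\phi_{m!}$, gives $A_\eta>\phi_{m!}$ on $\Val_X(x)$ for some $m$. By \eqref{e:member}, $f\in\cJ_{m!,x}\subset\cJ(X,\fa_\bullet^c)_x$.
\end{proof}

\end{document}
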